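\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\CE}{\mathcal E}
\newcommand{\CP}{\mathcal P}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\one}{\mathbf 1}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\EP}{EP}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Speh}{Speh}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\wt}{wt}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
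\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}

\title{Functional equation and Riemann hypothesis for geometric zeta
functions of higher rank $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
Deitmar and Kang showed that the several-variable zeta function of a neat
cocompact lattice in a semisimple $p$-adic group is rational. We extend this
to all cocompact lattices and prove a functional equation. For a maximal
parabolic subgroup we show that, as in Selberg's theorem, each zero or pole is
trivial, real, or on the critical circle. If the parabolic is not conjugate to
its opposite, the Riemann hypothesis holds for every cocompact lattice. For
$\PGL_n$ this covers all maximal parabolics but the middle one, for which we
give counterexamples.

{\bf MSC primary:} 11M41\\
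{\bf secondary:} 11F70, 11F72, 11M36, 20E42, 22E50

\tableofcontents

\section*{Introduction}

The zeta functions of Selberg and Ihara have three basic properties. They
continue to the whole plane, they satisfy a functional equation governed by
the Plancherel density, and their zeros are trivial, real, or critical. For
real Lie groups, generalizations are found in \cite{BO} and \cite{Dei00}.

For $p$-adic groups of higher rank, the first property takes the form of
rationality. Deitmar \cite{Dei98} proved it for maximal parabolics and
expressed the divisor through Jacquet modules. Deitmar and Kang
\cite[Theorem 2.1]{DK} proved it for the several-variable zeta function of an
arbitrary parabolic and a neat lattice. Lattices on more general buildings are
treated in \cite{DKM} and, in type $\widetilde A_2$, in \cite{Kan}. For
$\PGL_3$, the divisor is located in \cite[Theorem 5.1]{DK} by means of the
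tables of unitary representations in \cite{KLW}. This is the result closest to
ours. The Riemann hypotheses in arbitrary rank in \cite{Kam} and \cite{LLP}
concern other zeta functions and require the quotient complex to be Ramanujan.
The Ihara identity of Kang and Yu \cite{KY} concerns the unramified
$L$-function of $\PGL_n$, for which the Riemann hypothesis again amounts to the
Ramanujan property.

In this paper we establish the second and third properties for every semisimple
group. The main result is Theorem \ref{RH}. It implies that \emph{for a
maximal parabolic which is not conjugate to its opposite, the Riemann
hypothesis holds for every cocompact lattice}. No Ramanujan or congruence
condition is imposed. The proof starts, like Selberg's, from self-adjointness.
The new point is that the exceptions which self-adjointness leaves open are
poles of the Plancherel density, so that no knowledge of the unitary dual is
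needed.

In Section 1 we prove the Lefschetz formula of \cite{Dei07} for lattices with
torsion and twists of infinite dimension, by essentially the original method.
Rationality follows in Section 2. Section 3 contains the functional equation,
in any number of variables. In Section 4 we prove the main result and a purity
theorem in several variables. In Section 5 we work out the case of $\PGL_n$ and
show that real exceptions do occur in higher rank.

\section{The Lefschetz formula}

Let $F$ be a nonarchimedean local field of any characteristic, with $q$
elements in its residue field, and let $G$ be the group of $F$-points of a
connected semisimple group. Representations are smooth and complex.
\emph{Square-integrable} means irreducible, unitary and square-integrable
modulo the center. \emph{Properly induced} means parabolically induced from a
representation of finite length of a proper Levi subgroup. We write $i_P$ and
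$r_P$ for normalized induction and the normalized Jacquet functor.

Fix a proper parabolic $P=LN$ with opposite $\bar P=L\bar N$ and split
component $A$, and put $r=\dim A$. Let $\fa^*=X^*(L)\otimes\R$, and define
$H=H_L:L\to\fa$ by $|\psi(l)|=q^{-\psi(H(l))}$ for all $F$-rational characters
$\psi$. Put
$$
L^1=\ker H,\qquad \La=H(L)\cong\Z^r,\qquad X=\Hom(\La,\C^\times).
$$
We write $\la\in X$ as $x\mapsto\la^x$ and also view it as a character of $L$.
Its \emph{real part} $\nu\in\fa^*$ is given by $|\la^x|=q^{\nu(x)}$. Let
$C_P\subset\fa$ be the open cone on which the roots of $A$ in $N$ are positive,
and let $\delta_P(l)=q^{-2\rho_P(H(l))}$ be the modular character.

Let $Y$ be the reduced building of $L$, and let $L_P^+$ be the open and closed
set of all $t\in L$ which fix a point of $Y$ and satisfy $H(t)\in C_P$. For
such $t$, the group $P$ consists of the $g$ for which
$(t^ngt^{-n})_{n\ge0}$ is bounded, and $\bar P$ arises in the same way from
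$t^{-1}$. Hence
\begin{equation}\label{conj}
t\in L_P^+,\quad g^{-1}tg\in L_P^+\qquad\Longrightarrow\qquad g\in L.
\end{equation}
Every element of $G$ which is not contained in a compact subgroup lies in
$L_P^+$ for some proper parabolic $P$ and some Levi component $L$ \cite{Del}.

Let $\Ga\subset G$ be a cocompact lattice and $\om$ a finite dimensional
representation of $\Ga$. The representation $\Pi$ of $G$ smoothly induced from
$\om$ is admissible. For $h\in C_c^\infty(G)$, the trace formula is the finite
sum
\begin{equation}\label{TF}
\tr\Pi(h)=\sum_{[\ga]}\tr\om(\ga)\,O^G_\ga(h),\qquad
O^G_\ga(h)=\int_{\Ga_\ga\backslash G}h(g^{-1}\ga g)\,dg,
\end{equation}
where $\Ga_\ga$ is the centralizer of $\ga$ in $\Ga$. Let $\CE_P(\Ga)$ be the
set of conjugacy classes of $\Ga$ which can be conjugated into $L_P^+$ by $G$.
For each such class we choose a conjugation and use it to regard $\ga$ and, by
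\eqref{conj}, also $\Ga_\ga$ as lying in $L$. Then $O_\ga^L$ is defined like
$O_\ga^G$.

The first lemma follows Casselman's argument in \cite{Cas}.

\begin{lemma}\label{lift}
For $\ph\in C_c^\infty(L_P^+)$ there is $\ph^G\in C_c^\infty(G)$, supported on
conjugates of $L_P^+$, such that
\begin{enumerate}[\rm (a)]
\item $\tr\pi(\ph^G)=\tr(r_P\pi)(\ph)$ for every admissible $\pi$,
\item $O_\ga^G(\ph^G)=\delta_P(\ga)^{1/2}O_\ga^L(\ph)$ for every
$[\ga]\in\CE_P(\Ga)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The stabilizers $L_y$ of points $y\in Y$ are open and closed, so we may assume
that $\ph$ is supported in one set $L_y\cap H^{-1}(x)$. Choose a point above
$y$ in the extended building $Y\times\fa$, embedded in the building of $G$. Let
$K\subset G$ be a Moy-Prasad subgroup of large depth at this point. It has an
Iwahori factorization $K=K_NJK_{\bar N}$ with $J=K\cap L$ \cite{MP}. An element
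$t\in L_y\cap H^{-1}(x)$ moves the point by the translation attached to
$x\in C_P$, so that
$$
tJt^{-1}=J,\qquad tK_Nt^{-1}\subset K_N,\qquad
tK_{\bar N}t^{-1}\supset K_{\bar N}.
$$
In particular $\vol(KtK)=\delta_P(t)^{-1}\vol(K)$. By linearity we may assume
$\ph=\one_{tJ}/\vol(J)$, and we put
$\ph^G=\delta_P(t)^{1/2}\one_{KtK}/\vol(K)$.

(a) Let $e_K$ denote averaging over $K$. On $\pi^K$ we have
$\pi(\ph^G)=\delta_P(t)^{-1/2}T$, where $T=e_K\pi(t)$ satisfies
$T^n=e_{K_N}\pi(t^n)=\pi(t^n)e_{t^{-n}K_Nt^n}$. By Jacquet's lemma, $\pi^K$
maps onto $(\pi_N)^J$. The formula for $T^n$ shows that this map carries $T$ to
$t$ and that $T$ is nilpotent on its kernel. This gives (a).

(b) The map $K\times_JtJ\to KtK$, $(k,l)\mapsto klk^{-1}$, is injective by
\eqref{conj}. Its Jacobian is the absolute value of $\det(1-\Ad l^{-1})$ on
$\operatorname{Lie}G/\operatorname{Lie}L$, which is $\delta_P(t)^{-1}$. The
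image is therefore a compact subset of full measure, so it is all of $KtK$.
Using \eqref{conj} again, we get
$$
\{g\in G:g^{-1}\ga g\in KtK\}=\Omega K,\qquad
\Omega=\{l\in L:l^{-1}\ga l\in tJ\}.
$$
The $\Ga_\ga$-sets $\Omega K/K$ and $\Omega/J$ are isomorphic. Both
$O^G_\ga(\one_{KtK})/\vol(K)$ and $O_\ga^L(\ph)$ count their orbits, each
weighted by the inverse order of its stabilizer.
\end{proof}

Let $\sigma$ be a representation of $L$ of finite length. For a facet $f$ of
$Y$, let $L_f$ be its stabilizer. Schneider and Stuhler
\cite[Theorem II.3.1]{SS} construct an $L$-equivariant family of compact open
normal subgroups $U_f\subset L_f$, of any sufficiently large level, with the
following property. If $W_f$ is the tensor product of $\sigma^{U_f}$ with the
orientation line of $f$, then the spaces $C_i=\bigoplus_{\dim f=i}W_f$ form a
resolution of $\sigma$. We fix such a family.

Over $L^1$ the $C_i$ are finitely generated and projective. So for an
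admissible representation $V$ of $L$, the complex $\Hom_{L^1}(C_\bullet,V)$ is
finite dimensional and computes $\Ext^\bullet_{L^1}(\sigma,V)$. The group
$\La=L/L^1$ acts on it by conjugation. Using generalized eigenspaces, we define
a finitely supported function on $X$ by
$$
\EP(\sigma,V)(\la)=\sum_i(-1)^i\dim\Ext^i_{L^1}(\sigma,V)_\la .
$$
It is additive in $\sigma$ and in $V$. We need the following standard facts.

\begin{lemma}\label{EP}
Let $V$ have finite length.
\begin{enumerate}[\rm (a)]
\item If $\sigma$ and $V$ are irreducible and $\EP(\sigma,V)(\la)\ne0$, then
$V$ and $\sigma\la$ have the same cuspidal support.
\item If $\sigma$ and $V$ are square-integrable, then $\EP(\sigma,V)(\la)$ is
$1$ if $V\cong\sigma\la$, and $0$ otherwise.
\item If $\sigma$ or $V$ is properly induced, then $\EP(\sigma,V)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) and (b), the finite index subgroup $H(A)$ of $\La$ acts on the complex
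by scalars. So $\La$ acts semisimply, and the $\la$-eigenspace is
$\Hom_L(C_\bullet\otimes\la,V)$. This is zero unless $A$ acts on $\sigma\la$
and $V$ by the same character, and then it computes $\Ext^\bullet(\sigma\la,V)$
among representations with that character. The action of the Bernstein center
gives (a). Between square-integrable representations these groups vanish in
positive degrees \cite{Mey}, which gives (b).

For (c), twist the inducing representation by a positive unramified character
which is trivial on $A$. As $L_f/A$ is compact, Mackey's formula shows that the
restrictions to the groups $L_f$ do not change. Hence $\EP(\sigma,V)$ does not
change. For a character far enough from $1$ it vanishes by (a).
\end{proof}

\begin{definition}
For $[\ga]\in\CE_P(\Ga)$ put $\Ga_{\ga,f}=\Ga_\ga\cap L_f$ and
$$
\wt_\sigma(\ga)=\sum_f(-1)^{\dim f}\,
\frac{[\La:H(\Ga_{\ga,f})]}{|\Ga_{\ga,f}\cap L^1|}\,\tr(\ga^{-1}\mid W_f),
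$$
where $f$ runs over the $\ga$-stable facets of $Y$ modulo $\Ga_\ga$. For an
admissible representation $\pi$ of $G$ and $x\in\La$ put
$$
m_P^\pi=\EP(\sigma,r_P\pi),\qquad c_P^\pi(x)=\sum_{\la\in X}m_P^\pi(\la)\la^x.
$$
For $\pi=\Pi$ we omit the superscript.
\end{definition}

\begin{theorem}[Lefschetz formula]\label{Lef}
For every $x\in\La\cap C_P$,
$$
q^{-\rho_P(x)}\sum_{[\ga]\in\CE_P(\Ga),\ H(\ga)=x}
\wt_\sigma(\ga)\tr\om(\ga)=c_P(x),
$$
and all sums involved are finite. Moreover, there is $h\in C_c^\infty(G)$ with
$h(1)=0$ and $\tr\pi(h)=c_P^\pi(x)$ for all admissible $\pi$.
\end{theorem}

\begin{proof}
Let $\ph_f(l)=\tr(l^{-1}\mid W_f)/\vol(L_f\cap L^1)$ on $L_f\cap H^{-1}(x)$,
extended by zero. Put $\ph=\sum_f(-1)^{\dim f}\ph_f$, summed over the facets
modulo $L^1$. This is a slice of the Euler-Poincar\'e function of \cite{Kot}
and \cite{SS}. The space $\Hom_{L^1}(C_\bullet,V)$ is the direct sum of the
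spaces $\Hom_{L_f\cap L^1}(W_f,V)$ over the same facets. The element $x$
permutes the summands. It preserves the one for $f$ if $x\in H(L_f)$, with
trace $\tr V(\ph_f)$, and otherwise it moves that summand and $\ph_f=0$. By
Lemma \ref{lift}(a), the function $h=\ph^G$ has the stated properties.

By \eqref{TF} and Lemma \ref{lift}(b), it remains to show that
$O^L_\ga(\ph)=\wt_\sigma(\ga)$ if $H(\ga)=x$. The $L$-orbit of $f$ splits into
$[\La:H(L_f)]$ orbits of $L^1$, whose functions $\ph_f$ are conjugate. A double
coset $\Ga_\ga lL_f$ contributes to $O_\ga^L(\ph_f)$ only if $\ga$ stabilizes
$f'=lf$. It then contributes $\tr(\ga^{-1}\mid W_{f'})$ times
$$
\frac{\vol(\Ga_{\ga,f'}\backslash L_{f'})}{\vol(L_{f'}\cap L^1)}
=\frac{[H(L_{f'}):H(\Ga_{\ga,f'})]}{|\Ga_{\ga,f'}\cap L^1|}.
$$
This gives the weight. The integrals also converge when all traces are replaced
by $1$, and the finite subgroups of $\Ga$ have bounded order. So the sum
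defining $\wt_\sigma(\ga)$ has finitely many terms, each of them finite.
\end{proof}

\section{The zeta function}

For $u\in X$ we define
$$
S_P(u)=\sum_{[\ga]\in\CE_P(\Ga)}\wt_\sigma(\ga)\tr\om(\ga)\,
q^{-\rho_P(H(\ga))}u^{H(\ga)}.
$$
The series $\theta_P(u)=\sum_{x\in\La\cap C_P}u^x$ is rational, as $C_P$ is a
rational simplicial cone. Summing Theorem \ref{Lef} over $x$ gives the
following extension of \cite[Theorem 2.1]{DK}.

\begin{theorem}\label{rat}
For every cocompact lattice $\Ga$, every $\om$ and every $\sigma$ of finite
length, the series $S_P$ converges on a non-empty open subset of $X$ to the
rational function
$$
S_P(u)=\sum_{\la\in X}m_P(\la)\,\theta_P(\la u).
$$
\end{theorem}

In particular, $S_P$ does not depend on the groups $U_f$. By linear
independence of characters, it determines the integers $m_P(\la)$.

If $r=1$, we identify $\La$ with $\Z$ so that $C_P$ is positive, and $X$ with
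$\C^\times$. Then $S_P=-uZ_P'/Z_P$, where
$$
Z_P(u)=\exp\Bigl(-\int_0^uS_P(z)\,\frac{dz}z\Bigr)
=\prod_\la(1-\la u)^{m_P(\la)}.
$$
The function $Z_{\bar P}$ is defined with the opposite identification.

{\bf Remark:}
If $\sigma$ is finite dimensional, then
$\wt_\sigma(\ga)=\tr\sigma(\ga^{-1})\wt_1(\ga)$. In characteristic zero,
\cite[Theorem 2]{Kot} shows that $\wt_1(\ga)$ vanishes unless $\ga$ is elliptic
in $L$, and is then a fixed multiple of the signed Euler-Poincar\'e covolume of
$\Ga_\ga$. This is the weight $\la_\ga\chi_r(\Ga_\ga)$ of \cite{DK}. It is
printed there with an absolute value, but Theorem \ref{Lef} requires the sign,
which is positive if the centralizer of $\ga$ is a torus. We have also used $L$
in place of a subgroup of finite index, and shifted the variable by $\rho_P$,
so that the critical circle is $|u|=1$. For $r=1$, the number
$\wt_1(\ga)/H(\ga)$ is the orbifold Euler characteristic of
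$\Ga_\ga/\langle\ga\rangle$ acting on the fixed set $Y^\ga$, which is the
weight used in \cite{Kan}.

\medskip
By Lemma \ref{EP}(a), the map $\pi\mapsto m_P^\pi$ is supported on finitely
many Bernstein components. In each of them $\Pi$ has finite length. The values
on induced representations are as follows.

\begin{lemma}\label{geo}
Let $Q$ be a parabolic subgroup and $\tau$ a representation of finite length of
its Levi quotient. Then
$$
m_P^{i_Q\tau}=\sum_{Q'}\EP\bigl(\sigma,\,r_{P\cap M'}\tau'\bigr).
$$
Here $Q'$ runs over the conjugates of $Q$ which contain $L$, the group $M'$ is
the Levi component of $Q'$ containing $L$, and $\tau'$ is $\tau$ transported to
$M'$.
\end{lemma}

\begin{proof}
The geometric lemma \cite{BZ} filters $r_Pi_Q\tau$ by the $P$-orbits of
conjugates of $Q$. The piece for an orbit is $r_{P\cap M'}\tau'$ if the orbit
has a member $Q'\supset L$, and is properly induced otherwise. Such a member is
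unique. Indeed, if $nQ'n^{-1}\supset L$ with $n\in N$, then conjugating by
elements of $A$ which contract $n$ shows that $nQ'n^{-1}=Q'$. Now apply Lemma
\ref{EP}(c).
\end{proof}

If $\sigma$ is irreducible, unitary and finite dimensional, then
$\sigma\otimes\St_L$ is square-integrable, where $\St_L$ is the Steinberg
representation. Modulo properly induced representations it equals
$(-1)^{\dim Y}\sigma$. So
\begin{equation}\label{St}
\EP(\sigma,\cdot)=(-1)^{\dim Y}\EP(\sigma\otimes\St_L,\cdot),
\end{equation}
and results for square-integrable $\sigma$ cover the finite dimensional unitary
twists as well.

\section{The functional equation}

We use three theorems of harmonic analysis, all valid in any characteristic.
\begin{itemize}
\item \emph{Trace Paley-Wiener theorem} \cite{BDK}. Let $\ell$ be a linear form
on the Grothendieck group of representations of $G$ of finite length, supported
on finitely many Bernstein components. If each $\ell(i_Q(\tau\psi))$ is a
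regular function of the unramified character $\psi$, then $\ell(\pi)=\tr\pi(h)$
for some $h\in C_c^\infty(G)$. Moreover, in each component the Grothendieck
group modulo properly induced representations has finite rank.
\item \emph{Density theorem} \cite{Kaz}, \cite{HL}. A test function on a
reductive group over $F$ which has trace zero in all irreducible
representations is annihilated by all invariant distributions.
\item \emph{Plancherel formula} \cite{Wal}. The value $h(1)$ is the integral of
$\tr(i_Q\tau)(h)$ over the conjugacy classes of pairs of a Levi subgroup and a
square-integrable representation $\tau$ of it. A square-integrable
representation $\pi$ of $G$ has as its mass the formal degree $d(\pi)$. On each
family of unramified twists, the density is a constant multiple of
Harish-Chandra's function $\mu(\tau)$, which is rational, and regular at
unitary $\tau$.
\end{itemize}
The next lemma is a form of the Selberg principle, compare \cite{BB}.

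\begin{lemma}\label{Sel}
Let $h\in C_c^\infty(G)$. Suppose that $\tr i_Q(\tau\psi)(h)$ is independent of
the unramified character $\psi$, for all proper $Q$ and all irreducible $\tau$.
Then $O_\ga^G(h)=0$ for every $\ga\in\Ga$ of infinite order.
\end{lemma}

\begin{proof}
We have $\ga\in M_Q^+$ for a proper parabolic $Q=MU$. Let $h^Q$ be the constant
term of $h$ along $Q$, so that $\tr i_Q(\tau\psi)(h)=\tr(\tau\psi)(h^Q)$. By
Fourier inversion in $\psi$, the restriction of $h^Q$ to the coset
$\ga M^1\ne M^1$ has trace zero in every $\tau$. The density theorem gives
$O_\ga^M(h^Q)=0$. For $\ga'$ conjugate to $\ga$ in $M$, the map
$n\mapsto\ga'^{-1}n^{-1}\ga'n$ is a bijection of $U$ whose Jacobian is a
non-zero constant depending only on $\ga$. By the Iwasawa decomposition,
$O_\ga^G(h)$ is therefore a multiple of $O_\ga^M(h^Q)$.
\end{proof}

Let $\CP(L)$ be the set of parabolics with Levi component $L$. Their chambers
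$C_P$ tile $\fa$. Fix a Euclidean structure on $\fa$, and let $\kappa_P(x)$ be
the proportion of a small ball around $x$ which lies in $C_P$. We define the
\emph{completed zeta function} as the rational function
$$
\hat S_P^\pi(u)=\sum_{x\in\La}\kappa_P(x)\,c_P^\pi(x)\,u^x,\qquad
\hat S_P=\hat S_P^\Pi.
$$
Thus $\hat S_P$ is determined by $S_P$ and differs from it only by terms on the
walls of $C_P$. For $r=1$ we have $\hat S_P=S_P+\frac12c_P(0)$. Put
$$
v=\dim\om\cdot\vol(\Ga\backslash G).
$$

\begin{theorem}\label{FE}
Let $\sigma$ have finite length. There is $h_u\in C_c^\infty(G)\otimes\C(X)$,
independent of $\Ga$ and $\om$, such that
$$
\sum_{P\in\CP(L)}\hat S_P(u)
=\sum_{[\ga]\ \text{\rm of finite order}}\tr\om(\ga)\,O_\ga^G(h_u).
$$
If $\Ga$ is torsion-free, this reads
$$
\sum_{P\in\CP(L)}\hat S_P(u)
=v\sum_\pi d(\pi)\sum_{P\in\CP(L)}\hat S_P^\pi(u),
$$
with a finite sum over square-integrable representations $\pi$ of $G$.
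\end{theorem}

\begin{proof}
We first show that $\Psi(\pi)=\sum_P\hat S_P^\pi$ vanishes for $\pi=i_Q\tau$
with $Q$ proper. By \cite[Theorem VIII.3.3]{Bar}, forming the generating
function of lattice points extends to a linear map from the span of the
indicator functions of closed rational polyhedra to $\C(X)$, and this map kills
every polyhedron which contains a line.

In Lemma \ref{geo}, the set of groups $Q'$ does not depend on $P$, and the term
for $Q'$ depends only on $P\cap M'$. The chambers $C_P$ with a given
$P\cap M'$ tile a cone $C$ which is cut out by the roots of $A$ in $M'$. The
sum of their functions $\kappa_P$ is the corresponding function for $C$. It is
a linear combination of the indicator functions of the closed faces of $C$.
Each of these faces contains the non-zero space $\fa_{M'}$. So each such group
of chambers contributes zero, and $\Psi(i_Q\tau)=0$.

It follows that the values of $\Psi$ span a finite dimensional subspace of
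$\C(X)$. Applying the trace Paley-Wiener theorem to the coordinates of $\Psi$
in a basis of this space, we get $h_u$ with $\tr\pi(h_u)=\Psi(\pi)$ for all
$\pi$. The first formula follows from \eqref{TF} and Lemma \ref{Sel}. For
torsion-free $\Ga$ its right hand side is $v\,h_u(1)$, and the Plancherel
formula gives $h_u(1)=\sum_\pi d(\pi)\Psi(\pi)$.
\end{proof}

In one variable the functional equation takes Selberg's form. Let $r=1$ and let
$\sigma$ be square-integrable. Let $p_\sigma(\la)\,d\la$ be the pull-back of
the Plancherel measure under the finite-to-one map $\la\mapsto(L,\sigma\la)$,
where $d\la$ is the Haar probability measure on the unit circle. The
\emph{Plancherel density} $p_\sigma$ is a positive multiple of the rational
function $\mu(\sigma\la)$. For irreducible unitary $\sigma$ of finite dimension
we put $p_\sigma=(-1)^{\dim Y}p_{\sigma\otimes\St_L}$.

\begin{theorem}\label{FE1}
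Let $P$ be maximal and $\Ga$ torsion-free. Let $\sigma$ be square-integrable,
or irreducible, unitary and finite dimensional. Then
$$
u\frac d{du}\log\frac{Z_P(u)}{Z_{\bar P}(1/u)}=v\,p_\sigma(1/u).
$$
\end{theorem}

\begin{proof}
By \eqref{St} we may take $\sigma$ square-integrable. The left hand side is
$-S_P(u)-S_{\bar P}(u)$. Put
$$
\hat p(x)=\int_{|\la|=1}\la^xp_\sigma(\la)\,d\la,\qquad
c_P^d(x)=\sum_\pi d(\pi)c_P^\pi(x).
$$
Suppose that $\tr\pi(h)=c_P^\pi(x)$ for all $\pi$. By Lemmas \ref{geo} and
\ref{EP}(b), the only continuous family which contributes to $h(1)$ is that of
$(L,\sigma)$. At a generic point of this family, the trace of $h$ is the sum of
$\la^x$ over the $\la$ which map to this point. Hence
$$
h(1)=c_P^d(x)+\hat p(x).
$$
For $x>0$, Theorem \ref{Lef} provides such an $h$ with $h(1)=0$, so
$c^d_P(x)=-\hat p(x)$. Likewise $c_{\bar P}^d(x)=-\hat p(x)$ for $x<0$.

By Lemma \ref{geo}, the number $c_P^\pi(0)$ is constant in each family
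$i_Q(\tau\psi)$. So such an $h$ also exists for $x=0$, and Lemma \ref{Sel}
gives $c_P(0)=v\,h(1)=v\,(c_P^d(0)+\hat p(0))$. The same holds for $\bar P$.
Inserting these values in Theorem \ref{FE}, we obtain
$$
S_P(u)+S_{\bar P}(u)=-v\sum_{x\in\Z}\hat p(x)u^x=-v\,p_\sigma(1/u),
$$
where the series converges near the unit circle.
\end{proof}

\section{Riemann Hypothesis}

In this section $\om$ is unitary. For maximal $P$, we call a zero or pole $u$
of $Z_P$ \emph{trivial} if it is a pole of the function $p_\sigma(1/u)$ in the
functional equation. These points form a finite set which does not depend on
$\Ga$ or $\om$. The \emph{Riemann hypothesis} asserts that all other zeros and
poles lie on the circle $|u|=1$.

\begin{theorem}\label{RH}
Let $\Ga$ be any cocompact lattice and $P$ a maximal parabolic. Let $\sigma$ be
square-integrable, or irreducible, unitary and finite dimensional. For every
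zero or pole $u=1/\la$ of $Z_P$, one of the following holds.
\begin{enumerate}[\rm (a)]
\item $|u|=1$.
\item $u$ is trivial.
\item $P$ is conjugate to $\bar P$, and $A$ acts on $\sigma\la$ by a
real-valued character. If $\sigma=1$, then $u$ itself is real.
\end{enumerate}
In particular, if $P$ is not conjugate to $\bar P$, then $Z_P$ satisfies the
Riemann hypothesis.
\end{theorem}

The last statement applies to the maximal parabolics in relative type
$A_{n-1}$ other than the middle one, to those with Levi component of type
$A_{n-1}$ in type $D_n$ for odd $n$, and to four of the six maximal parabolics
in type $E_6$.

The proof needs a lemma on root systems. Let $V$ be a Euclidean space, and let
$\Sigma\subset V^*$ be a reduced root system whose Weyl orbits may have been
rescaled by positive constants. For $\zeta\in V$ put
$$
\ind_\Sigma(\zeta)=\#\{\beta\in\Sigma:\beta(\zeta)=1\}
-\#\{\beta\in\Sigma:\beta(\zeta)=0\}.
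$$
By \cite[\S\S3--4]{HO} we have $\ind_\Sigma(\zeta)\le\rk\Sigma$, and $\zeta$ is
called \emph{residual} if equality holds. For a simply laced system spanning
$V^*$, the residual points are the halves of the neutral elements of
distinguished nilpotent orbits. Up to the Weyl group, there is only the
principal one in type $A$, and in type $D_5$ there are two, namely
$(4,3,2,1,0)$ and $(3,2,1,1,0)$.

\begin{lemma}\label{key}
Let $\Sigma$ span $V^*$ and be of type $A_{n-1}$, of type $D_n$ with $n$ odd,
or of type $E_6$. Let $W$ be its Weyl group. Suppose that $\nu\in V$ is not
$W$-conjugate to $-\nu$, and that $\Sigma^0=\{\beta\in\Sigma:\beta(\nu)=0\}$
has corank one. Let $\xi\perp\nu$ be residual for $\Sigma^0$. If
$\zeta=\xi+\nu$ is $W$-conjugate to $-\zeta$, then $\zeta$ is residual for
$\Sigma$.
\end{lemma}

\begin{proof}
We may write $\nu=s\varpi$, where $s>0$ and $\varpi$ is a fundamental coweight
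which is moved by the diagram involution. Let $[d]$ denote the string
$\{\frac{1-d}2,\frac{3-d}2,\dots,\frac{d-1}2\}$. We write $[d,d',\dots]$ for a
union of strings with multiplicities, and $[d,\dots]_c$ for its translate by
$c$. The values at $\xi$ of the roots in $\Sigma^j=\{\beta:\beta(\varpi)=j\}$
form a union of strings. For $j>0$, a string $[d]$ in $\Sigma^j$ and its
negative in $\Sigma^{-j}$ together contribute
\begin{equation}\label{string}
\one_{[d]}(js-1)+\one_{[d]}(js+1)-2\cdot\one_{[d]}(js)
\end{equation}
to $\ind_\Sigma(\zeta)-\ind_{\Sigma^0}(\xi)$. For $s>0$ this is $1$ if
$js=\frac{d+1}2$, it is $-1$ if $js=\frac{d-1}2$, and it is $0$ otherwise. We
have to show that the contributions add up to $1$. We use that every odd
$W$-invariant polynomial vanishes at $\zeta$. Up to the diagram involution
there are the following cases.

{\it Type $A_{n-1}$.}
Here $\Sigma^0$ has type $A_{k-1}\times A_{l-1}$ with $k<l$ and $k+l=n$. The
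coordinates of $\zeta$ are $[k]_{ls/n}\cup[l]_{-ks/n}$. The sum of their cubes
is
$$
kl(l^2-k^2)\,\frac sn\Bigl(\frac{s^2}{n^2}-\frac14\Bigr),
$$
so $s=n/2$. The strings in $\Sigma^1$ are $[l-k+1,\,l-k+3,\dots,n-1]$. The last
one contributes $1$ and the others $0$.

{\it Type $D_n$.}
Here $\Sigma^0$ has type $A_{n-1}$, and the coordinates of $\zeta$ are
$[n]_{s/2}$. Their product is an odd invariant, so $s\in\{2,4,\dots,n-1\}$. The
strings in $\Sigma^1$ are $[3,7,\dots,2n-3]$. The string $[2s-1]$ contributes
$1$ and the others $0$.

{\it Type $E_6$.}
Here $\Sigma^0$ has type $D_5$, with two choices of $\xi$, or type
$A_4\times A_1$. Put $t=s/3$. The table gives the eigenvalues of $\zeta$ in a
$27$-dimensional representation and the sum of their fifth powers.
$$
\begin{array}{c|l|l}
D_5&[1]_{4t}\cup[11,5]_t\cup[9,1]_{-2t}&720\,t(t^2-1)(t^2-4)\\
D_5&[1]_{4t}\cup[8,6,2]_t\cup[7,3]_{-2t}&45\,t(4t^2-1)(4t^2-9)\\
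A_4\times A_1&[2]_{5t}\cup[7,3]_{2t}\cup[6,4]_{-t}\cup[5]_{-4t}
&90\,t(4t^2-1)(4t^2-9)
\end{array}
$$
In the first row $s$ is $3$ or $6$, and $\Sigma^1$ gives $[11,5]$. In the
second row $s$ is $\frac32$ or $\frac92$, and $\Sigma^1$ gives $[8,6,2]$. Each
time one string contributes $1$ and the others $0$. In the third row $s$ is
$\frac32$ or $\frac92$, while $\Sigma^1$ gives $[8,6,4,2]$ and $\Sigma^2$ gives
$[5]$. For $s=\frac92$ only $[8]$ contributes, and it gives $1$. For
$s=\frac32$ the strings $[2]$, $[4]$ and $[5]$ contribute $1-1+1=1$.
\end{proof}

We also need some facts on the $\mu$-function. Let $M$ be a Levi subgroup and
$\tau$ an irreducible unitary supercuspidal representation of $M$. Let $W_\tau$
be the stabilizer of $\tau$ in $N_G(M)/M$. Give $V=\fa_M^*$ an invariant inner
product, and put $\tau_\zeta=\tau\otimes q^{\zeta\circ H_M}$ for $\zeta\in V$.
\begin{enumerate}[(i)]
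\item Up to a constant, $\mu(\tau_\zeta)$ is a product of rank one factors
$\mu_\alpha(\tau_\zeta)$, one for each pair $\pm\alpha$ of reduced roots of the
split component of $M$. If $M\subset L$ and a square-integrable $\sigma$ has
cuspidal support $\tau_\xi$, then $\mu(\sigma\la)$ is a constant times the
product of the $\mu_\alpha(\tau_\xi\la)$ over the $\pm\alpha$ outside $L$
\cite[IV.3, V.2]{Wal}.
\item If $\mu_\alpha(\tau)\ne0$, then $\mu_\alpha(\tau_\zeta)$ has no zero or
pole on $V$. Otherwise $W_\tau$ contains the reflection in $\alpha$, and for
some multiple $\beta$ of the coroot, the divisor of $\mu_\alpha(\tau_\zeta)$ on
$V$ consists of a double zero at $\beta(\zeta)=0$ and simple poles at
$\beta(\zeta)=\pm1$. These forms $\pm\beta$ make up a $W_\tau$-stable rescaled
root system $\Sigma$. See \cite{Sil} and \cite[\S4]{Hei}.
\item Let $\Sigma_L\subset\Sigma$ come from the roots in $L$. If $\tau_\xi$ is
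the cuspidal support of a square-integrable representation of $L$, then
$\xi\perp\fa^*$ and $\ind_{\Sigma_L}(\xi)=\dim V-r$
\cite[Corollaire 8.7]{Hei}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{RH}]
By \eqref{St} we may take $\sigma$ square-integrable. Let $m_P(\la)\ne0$. Write
$\la=\la_0q^\nu$ with $\la_0$ unitary, and assume $\nu\ne0$. Let $(M,\tau_\xi)$
be the cuspidal support of $\sigma\la_0$, and put $\zeta=\xi+\nu$. As $\Pi$ is
unitary, Lemma \ref{EP}(a) shows that some irreducible unitary representation
of $G$ has cuspidal support $(M,\tau_\zeta)$. This representation is isomorphic
to its hermitian dual, whose cuspidal support is $(M,\tau_{-\zeta})$. Hence
\begin{equation}\label{herm}
w\zeta=-\zeta\quad\text{for some }w\in W_\tau .
\end{equation}

Suppose first that some element of $W_\tau$ maps $\nu$ to $-\nu$. Since $\nu$
spans $\fa^*$, this element normalizes $L$, inverts $A$ and maps $P$ to
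$\bar P$. As it fixes $\tau$, the character of $A$ on $\tau$ has trivial
square, so the character of $A$ on $\sigma\la$ is real-valued. If the original
$\sigma$ is trivial, then $M$ is minimal and $\tau=\la_0|_M$. As $H(M)=\La$, we
get $\la_0=\la_0^{-1}$, so that $\la$ is real. Thus (c) holds.

From now on assume that $-\nu\notin W_\tau\nu$. We prove (b). By (i) and (ii),
the order of the pole of $p_\sigma$ at $\la$ is
$\ind_\Sigma(\zeta)-\ind_{\Sigma_L}(\zeta)$. By (iii), the system $\Sigma_L$
has rank $\dim V-1$, and so its common kernel is $\R\nu$. If $\Sigma$ were
equal to $\Sigma_L$, then $w$ would preserve $\R\nu$ and its orthogonal
complement, and \eqref{herm} would give $w\nu=-\nu$. So $\Sigma$ has full rank.

Let $\Sigma_i$ be its irreducible components and $V=\bigoplus V_i$ the
corresponding decomposition. The hyperplane spanned by $\Sigma_L$ is the sum of
its intersections with the spaces $V_i^*$. We may therefore number the
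components so that $\nu\in V_1$ and $\Sigma_i\subset\Sigma_L$ for $i>1$. By
(iii) and the inequality $\ind\le\rk$, the point $\zeta$ is residual for each
$\Sigma_i\cap\Sigma_L$. It suffices to show that $\zeta$ is residual for
$\Sigma_1$, for then $p_\sigma$ has a simple pole at $\la$.

{\it First case.}
Suppose that $wV_1=V_i$ with $i>1$. Then
$$
\ind_{\Sigma_1}(\zeta)=\ind_{\Sigma_i}(w\zeta)=\ind_{\Sigma_i}(-\zeta)
=\rk\Sigma_i=\rk\Sigma_1.
$$

{\it Second case.}
Suppose that $wV_1=V_1$. The Weyl group $W_1$ of $\Sigma_1$ lies in $W_\tau$,
so it does not contain $-1$. Hence it has type $A_{n-1}$ with $n\ge3$, type
$D_n$ with $n$ odd, or type $E_6$. In these types all reflections are
conjugate, so $\Sigma_1$ is a root system of the same type, and its
automorphism group is $W_1\times\{\pm1\}$. If $w$ acted on $V_1$ as $-w_1$ with
$w_1\in W_1$, then $w_1^{-1}w\in W_\tau$ would map $\nu$ to $-\nu$. So $w$ acts
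on $V_1$ as an element of $W_1$, and Lemma \ref{key} applies to the component
of $\zeta$ in $V_1$.
\end{proof}

In several variables we obtain a Riemann hypothesis in the sense of purity.
Call $L$ \emph{asymmetric} if no non-zero element of $\fa^*$ is conjugate to
its negative under the relative Weyl group of $G$. For $r=1$ this means that
$P$ is not conjugate to $\bar P$. For $\PGL_n$ it means that different sets of
diagonal blocks of $L$ have different total sizes, as for the sizes
$1,2,4,\dots,2^r$.

\begin{theorem}\label{pure}
Let $L$ be asymmetric and let $\sigma$ have finite length.
\begin{enumerate}[\rm (a)]
\item The real parts of the $\la$ with $m_P(\la)\ne0$ lie in a finite set which
does not depend on $\Ga$ or $\om$.
\item Let $\sigma$ and $\om$ be trivial, $m_P(\la)\ne0$ and $x\in\La\cap C_P$.
Then $q^{\rho_P(x)}\la^x$ is an algebraic integer. All its conjugates have the
same absolute value, which is a rational power of $q$.
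\end{enumerate}
\end{theorem}

\begin{proof}
(a) As in \eqref{herm}, the real part $\nu$ satisfies
$w(\xi+\nu)=-(\xi+\nu)$. Here $w$ is in the Weyl group, and $\xi$ is the real
part of the cuspidal support of a constituent of $\sigma$. By asymmetry, each
pair $(w,\xi)$ admits at most one solution $\nu\in\fa^*$.

(b) By Theorem \ref{Lef}, the function $g=\sum_\la m_P(\la)q^{\rho_P}\la$ on
the semigroup $\La\cap C_P$ takes rational values with bounded denominators.
Its translates span the space $E$ spanned by the characters $q^{\rho_P}\la$
which occur in it. So the integer-valued functions in $E$ form a finitely
generated group which spans $E$. Translation by $x$ preserves this group, hence
its eigenvalues $q^{\rho_P(x)}\la^x$ are algebraic integers.

Let $\iota$ be an automorphism of $\C$. Since it fixes $g$, we have
$\iota(q^{\rho_P}\la)=q^{\rho_P}\la'$ with $m_P(\la')\ne0$. The cuspidal
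supports of $\la$ and $\la'$ are characters $\psi=\la q^\xi$ and
$\psi'=\la'q^\xi$ of a minimal Levi subgroup, with $\xi$ rational. Thus
$|\iota\psi|=|\psi'|$. Their real parts $\zeta$ and $\zeta'$ are rational, by
the uniqueness in (a). For a suitable $w$ we have $w\psi=\bar\psi^{-1}$, that
is, $\psi/w\psi=q^{2\zeta}$. Applying $\iota$ and taking absolute values, we
get
$$
\zeta'-w\zeta'=2\zeta .
$$
So $\|\zeta\|\le\|\zeta'\|$, with equality only if $\zeta=\zeta'$. The same
argument for $\iota^{-1}$ gives the reverse inequality. Hence $|\la'|=|\la|$.
\end{proof}

\section{$\PGL_n$}

Let $G=\PGL_n(F)$ with $n\ge3$, and let $\sigma$ and $\om$ be trivial. Assume
that $\Ga$ is torsion-free and preserves the types of vertices, and let $\chi$
be its Euler characteristic. Let $P$ have diagonal blocks of sizes $k$ and
$l=n-k$. Put $e=\gcd(k,l)$ and $b=n/e$. With $v_F$ the valuation of $F$, we
have
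$$
H(g_1,g_2)=\frac{l\,v_F(\det g_1)-k\,v_F(\det g_2)}e,\qquad
\delta_P=q^{-eH}.
$$
The degree of a rational function is that of its numerator minus that of its
denominator.

\begin{theorem}\label{PGL}
We have
$$
Z_P(u)=(1-q^{n/2}u^b)\,(1-q^{-n/2}u^b)^{1-\chi}\,R(u),
$$
where $R$ is a rational function of degree
$-b\bigl(2+\frac\chi{q^k-1}+\frac\chi{q^l-1}\bigr)$.
\begin{enumerate}[\rm (a)]
\item If $k\ne l$, all zeros and poles of $R$ lie on the unit circle.
\item If $k=l$, all poles of $R$ lie on the unit circle. Its zeros off the
circle are real and satisfy $q^{-1/2}\le|u|\le q^{1/2}$.
\item If $k=l$ and $F$ has positive characteristic, there is a lattice $\Ga$
with $R(q^{-1/2})=0$. For it the Riemann hypothesis fails.
\end{enumerate}
\end{theorem}

For $n=3$, replacing $u$ by $q^{1/2}u$ gives \cite[Theorem 5.1]{DK}.

\begin{proof}
We first find the trivial zeros. Write $\la=\la_0q^{s/b}$ with $|\la_0|=1$ and
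$s\in\R$. In the notation of Section 4, $\tau$ is the restriction of $\la_0$ to
the diagonal torus, and $\Sigma$ consists of the coroots on which $\tau$ is
trivial. So $\Sigma\ne\Sigma_L$ if and only if $\la_0^b=1$, which means that
$\la_0$ extends to an unramified character $\eta$ of $G$. For such $\la_0$ the
sum of the terms \eqref{string} telescopes. It shows that on this ray $p_1$ has
poles exactly at $s=\pm n/2$, and that it vanishes at $s=\pm(l-k)/2$.

At the poles, $\la$ has the cuspidal support of $\eta$. The only irreducible
unitary representations with this support are $\eta$ and $\eta\,\St_G$. Since
$\eta$ is trivial on $\Ga$, their multiplicities in $\Pi$ are $1$ and
$(-1)^{n-1}(\chi-1)$, by the theorems of Casselman and Garland
\cite[Chapters XI and XIII]{BW}. Their Jacquet modules are
$\eta\delta_P^{-1/2}$ and $\eta\delta_P^{1/2}\St_L$. By \eqref{St} and Lemma
\ref{EP},
$$
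m_P(\la_0q^{e/2})=1,\qquad m_P(\la_0q^{-e/2})=1-\chi .
$$
The product over $\la_0$ gives the first two factors, and $R$ has no zero or
pole at a trivial point. Part (a) now follows from Theorem \ref{RH}.

Let $\bar R$ be the corresponding function for $\bar P$. By Theorem \ref{FE1},
the quotient $R(u)/\bar R(1/u)$ has no zero or pole in $\C^\times$. Letting
$u\to\infty$, we see that it equals $cu^D$ with $D=\deg R$. Therefore
$$
\frac{Z_P(u)}{Z_{\bar P}(1/u)}
=c\,u^{D+2b}\Bigl(\frac{1-q^{-n/2}u^{-b}}{1-q^{-n/2}u^b}\Bigr)^{\chi}.
$$
The logarithmic derivative vanishes at $u^b=q^{(l-k)/2}$, because $p_1$ does.
This gives $D+2b+b\chi\bigl(\frac1{q^k-1}+\frac1{q^l-1}\bigr)=0$.

(b) Let $k=l$. By Theorem \ref{RH}, and after a twist by $\eta$, it suffices to
consider $\la=q^a$ with $a$ real and $a\ne0,\pm k/2$. Its cuspidal support has
the exponents $[k]_a\cup[k]_{-a}$. Let $\pi$ be irreducible and unitary with
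$m_P^\pi(\la)\ne0$. We claim that $|a|\le\frac12$ and $m_P^\pi(\la)=1$.

For a square-integrable $\delta$, let $\Speh(\delta,j)$ be the Langlands
quotient of the product of the $\delta|\det|^y$ with $y\in[j]$. By Tadi\'c's
classification \cite{Tad}, $\pi$ is fully induced from such Speh
representations $\vartheta$ and from pairs
$\vartheta|\det|^y\otimes\vartheta|\det|^{-y}$ with $0<y<\frac12$. By Lemma
\ref{geo}, the inducing Levi subgroup is $G$ or is conjugate to $L$.

If it is conjugate to $L$, then Lemmas \ref{geo} and \ref{EP}(a) show that
$\pi$ is induced from a pair, that $y=|a|$, and that $\vartheta$ is the trivial
or the Steinberg representation of $\GL_k$. As $\dim Y=n-2$ is even, Lemma
\ref{geo} gives $m_P^\pi(\la)=1$ in both cases.

If it is $G$, then $\pi=\Speh(\St_i,j)$ with $ij=n$. The largest multiplicity
of an exponent in its cuspidal support is $\min(i,j)$, so $\min(i,j)\le2$. The
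value $1$ would give $|a|=k/2$. So $\{i,j\}=\{2,k\}$, and comparing the largest
exponents gives $|a|=\frac12$. Each of these representations $\pi$ is one of
the two constituents of
$i_P(\vartheta|\det|^{1/2}\otimes\vartheta|\det|^{-1/2})$, with $\vartheta$
trivial or Steinberg. The other constituent is induced from blocks of sizes
$k+1$ and $k-1$ \cite{Zel}, \cite{Tad}, and contributes nothing by Lemma
\ref{geo}. Hence $m_P^\pi(q^{\pm1/2})=1$. This proves the claim and (b).

(c) Since no cancellation occurs in (b), it suffices to find $\Ga$ for which
$\Pi$ contains $\Speh(\St_2,k)$. Let $K$ be a global function field with
$K_{v_0}=F$, and choose three more places $v_1,v_2,v_3$. Let $B$ be the
quaternion algebra ramified exactly at these four places. In the adelic points
of $B^\times$ modulo its center, the compact group
$\prod_{i\le2}B_{v_i}^\times/K_{v_i}^\times$ meets the rational points
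trivially. So each of its irreducible representations occurs in an automorphic
representation. Choose one which is trivial at $v_0$ and has dimension greater
than one at $v_1$ and $v_2$. The Jacquet-Langlands correspondence gives a
cuspidal representation $\tau$ of $\PGL_2$ which is Steinberg at $v_0$ and
supercuspidal at $v_1$ and $v_2$.

By \cite{MW} there is a discrete automorphic representation of $\PGL_{2k}$
whose components at $v_0,v_1,v_2$ are $\Speh(\tau_{v_i},k)$. At $v_1$ and $v_2$
these agree with square-integrable representations up to sign and properly
induced representations \cite{Zel}. So their characters are not identically
zero on the regular elliptic set. Let $\Delta$ be a division algebra of degree
$2k$ over $K$, ramified exactly at $v_1$ and $v_2$. By the main theorem of
\cite{BR}, this non-vanishing implies that there is an automorphic
representation of $\Delta^\times$, with trivial central character, which has
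the same components at all other places. Thus $\Speh(\St_2,k)$ occurs in
$L^2(\Ga\backslash G)$ for a cocompact congruence lattice $\Ga$. It still
occurs after we pass to a torsion-free, type-preserving subgroup of finite
index.
\end{proof}

\begin{corollary}
If $k\ne l$, then as $j\to\infty$ through the multiples of $b$,
$$
\sum_{[\ga]\in\CE_P(\Ga),\ H(\ga)=j}\wt_1(\ga)=b\,q^{ej}+O(q^{ej/2}).
$$
For no $\Ga$ is the error term $o(q^{ej/2})$.
\end{corollary}

\begin{proof}
The sum equals $q^{ej/2}c_P(j)$, so Theorem \ref{PGL}(a) gives the estimate.
Choose a sequence of $j$ along which $\la^j\to1$ for all $\la$ on the unit
circle with $m_P(\la)\ne0$. Along it, the error divided by $q^{ej/2}$ tends to
$\deg R$. By \cite{Ser} we have $\chi=(-1)^{n-1}h_0\prod_{i=1}^{n-1}(q^i-1)$,
where $h_0$ is the number of $\Ga$-orbits of vertices of one type. So $\chi>0$
for odd $n$, and $\chi/(q^k-1)\le-3$ for even $n$. In both cases $\deg R\ne0$.
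\end{proof}

{\bf Remark:}
Theorem \ref{PGL}(c) shows that alternative (c) of Theorem \ref{RH} cannot be
dropped, even for congruence lattices of arbitrarily large rank. We have
constructed these examples only in positive characteristic. For other groups
with $P$ conjugate to $\bar P$, we do not decide which real zeros occur.

\end{document}
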